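\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bE}{\mathbf E}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Aff}{\mathbf A}
\newcommand{\Pro}{\mathbf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HZ}{H\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cd}{cod}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\CH}{CH}

\begin{document}

\title{An exact sequence for norm groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
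\maketitle

\begin{abstract}
Let $R$ be a semi-local ring of a smooth variety in characteristic zero and let $X$ be an arbitrary smooth projective $R$-scheme. We prove that the Gersten complex of Milnor $K$-theory modulo norms from $X$ is exact, and that the same holds for every cycle module. The scheme $X$ need not be homogeneous or isotrivial. For norm subgroups of tori we prove the corresponding short exact sequence over every regular local ring, ramified or not, away from the residue characteristic.
\end{abstract}

\section{Main results}\label{Main}
Let $k$ be a field of characteristic zero and let $M$ be a cycle module over $k$ in the sense of Rost \cite{Ro}. Examples are Milnor $K$-theory, Quillen $K$-theory and Galois cohomology $H^*(-,\mu_d^{\otimes *})$. For an essentially smooth $k$-algebra $A$ we write $M_n(A)$ for the group of unramified elements. A finite \'etale $A$-algebra $A'$ has a transfer $\tr_{A'/A}:M_n(A')\to M_n(A)$. Given a scheme $X$ over $A$, set
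$$N_XM_n(A)=\{\tr_{A'/A}(b)\ :\ A'/A \text{ finite \'etale},\ X(A')\neq\emptyset,\ b\in M_n(A')\}.$$
This is a subgroup, since $A'$ may be a product of algebras. For a field and Milnor $K$-theory it is the norm group studied by Kato and Kuzumaki \cite{KK}. Put $\cF_n(A)=M_n(A)/N_XM_n(A)$. Our main result is the following.

\begin{thm}\label{Gersten}
Let $R$ be the semi-local ring of finitely many points on a smooth irreducible $k$-variety, and let $K$ be its fraction field. Let $X$ be a smooth projective $R$-scheme. Then for every $n$ the map $\cF_n(R)\to\cF_n(K)$ is injective. Moreover, the sequence
\begin{equation}\label{Long}
0\to\cF_n(R)\to\cF_n(K)\to\bigoplus_{\mathrm{ht}\,\mathfrak p=1}\cF_{n-1}(k(\mathfrak p))
\to\bigoplus_{\mathrm{ht}\,\mathfrak p=2}\cF_{n-2}(k(\mathfrak p))\to\cdots
\end{equation}
induced by the residue maps is exact.
\end{thm}

Let us compare this with earlier work. Take Milnor $K$-theory and $n=1$. For a Severi--Brauer variety the norm group is the group of reduced norms, and for a quadric it is the group of spinor norms. Injectivity and purity theorems of this kind go back to \cite{CTO} and \cite{PS}. Panin \cite{Pa} proves a short exact sequence for $\bT/\mu(\mathbf G)$, where $\mu$ is any smooth morphism from a reductive group scheme to a torus over a regular semi-local domain containing a field. His proof pulls the data back to a relative curve in two ways and then makes the two pull-backs isomorphic on an \'etale cover. This cannot be done when $X$ has moduli, for instance for a general family of cubic hypersurfaces. Rost's theorem \cite[Theorem 6.1]{Ro} does not apply either, because $\cF_*$ does not come from the ground field.

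Our substitute for that step is the fact that $X$, being smooth, is \'etale locally \emph{on $X$} a product with $\Spec R$. Consequently the schemes which parametrize norms from $X$ have smooth compactifications over $R$. We build the norm subgroups out of these schemes.

The theorem gives a formula of Bloch--Quillen type for the cokernel of a push-forward.

\begin{cor}\label{Bloch}
Let $S$ be a smooth $k$-variety and let $f:X\to S$ be smooth and projective of relative dimension $n$. Let $\cF_p$ be the Zariski sheaf on $S$ associated with $K^M_p/N_XK^M_p$. Then
$$H^p_{\mathrm{Zar}}(S,\cF_p)=\CH^p(S)/f_*\CH^{p+n}(X).$$
\end{cor}

\begin{proof}
By Theorem \ref{Gersten} the Gersten complex is a flasque resolution of $\cF_p$. It ends in degree $p$ with the group of cycles of codimension $p$ on $S$ modulo push-forwards of cycles on $X$. The image of the last differential is generated by the cycles rationally equivalent to zero.
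\end{proof}

Our second result is not restricted to rings containing a field. For an $R$-torus $\bT$ and an $R$-algebra $A$, define $N_X\bT(A)\subset\bT(A)$ as above, using the norm maps $\bT(A')\to\bT(A)$.

\begin{thm}\label{Tori}
Let $R$ be a regular semi-local domain with fraction field $K$. Suppose that $R$ is local, or contains a field, or is essentially of finite type over $\ZZ$. Let $X$ be a smooth projective $R$-scheme and $\bT$ an $R$-torus. Then for every prime $\ell$ invertible in $R$ the sequence
\begin{equation}\label{Short}
1\to\frac{\bT(R)}{N_X\bT(R)}\to\frac{\bT(K)}{N_X\bT(K)}\to
\bigoplus_{\mathrm{ht}\,\mathfrak p=1}\frac{\bT(K)}{\bT(R_{\mathfrak p})\cdot N_X\bT(K)}\to1
\end{equation}
becomes exact after tensoring with $\ZZ_{(\ell)}$.
\end{thm}

In particular \eqref{Short} itself is exact if $R$ contains $\mathbb Q$. It is also exact if $X$ has a point over a finite \'etale $R$-algebra of degree invertible in $R$, since that degree kills all three groups.

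We state the limits of these results. Colliot-Th\'el\`ene's question \cite{CT}, whether a $K$-point forces an $R$-point, is not answered here: our theorems concern zero-cycles and norms, not points. We prove nothing at primes which are not invertible in $R$. We do not claim that every group $\mu(\mathbf G(K))$ is a norm group, so our theorems do not subsume that of \cite{Pa}.

Sections \ref{Moving} and \ref{Norms} contain the geometry. The first assertion of Theorem \ref{Gersten} is proved in Section \ref{First} and the second in Sections \ref{Vanishing}--\ref{Second}. Section \ref{ProofTori} is devoted to Theorem \ref{Tori}.

\section{A moving lemma}\label{Moving}
The linking construction below comes from the Levine--Morel moving lemma, in the form given by Panin and Pimenov \cite{PP}. Tursunbaev \cite{Tu} combined it with alterations to prove Colliot-Th\'el\`ene's conjecture for quadrics. We need a version which also controls the rational equivalence.

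In this section $R$ is a regular semi-local domain with infinite residue fields, and $s$ runs over its closed points. We use relative dimension and cycles over $R$ as in \cite[\S20.1]{Fu}. Let $P$ be a smooth projective $R$-scheme. An \emph{lci $j$-cycle} in $P$ is an $R$-morphism $Y\to P$, where $Y$ is projective over $R$ of pure relative dimension $j$ and all local rings of $Y$ are complete intersections. We write $[Y]$ for the push-forward of its fundamental cycle. For a closed $A\subset P$ let $\cd A$ be the minimum of the codimensions of $A_s$ in $P_s$, with $\cd\emptyset=\infty$. Note that $A$ is empty as soon as all $A_s$ are.

\begin{prop}\label{Move}
Let $j\geq-1$ and let $B\subset A\subset P$ be closed subsets with $\cd A>j$. If $j=-1$, suppose that $B=\emptyset$. Let $Y$ be an lci $j$-cycle whose image misses $B$. Then there is an equality of cycles
$$[Y]=\sum_i\pm[Y_i]+\sum_l\pm\,\psi_{l*}\dv(h_l)$$
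with the following properties.
\begin{itemize}
\item[\rm(a)] The $Y_i$ are lci $j$-cycles which miss $A$.
\item[\rm(b)] The $\psi_l:W_l\to P$ are lci $(j+1)$-cycles with no component mapped into $B$. The $h_l$ are invertible rational functions on $W_l$, regular and with value $1$ at all points over $B$.
\item[\rm(c)] If $\cd B>j+1$, then the $W_l$ miss $B$.
\item[\rm(d)] If $j=0$, then the $Y_i$ are finite \'etale over $R$.
\end{itemize}
\end{prop}

\begin{proof}
The ring $R$ contains an infinite subset with invertible differences. Hence finitely many non-zero polynomials, with coefficients in residue fields of $R$, are simultaneously non-zero at some $R$-point. So in a linear system we can choose members one after another which are \emph{general} in the following sense. They contain no component of finitely many given closed subsets, apart from components in the base locus. Off the base locus, where our systems will be very ample, they cut finitely many given smooth subvarieties of the closed fibres transversally.

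We may assume that $P$ is connected. Replacing $P$ by $P\times\Pro^N$ and $A,B$ by their pre-images, we may also assume that $Y$ is a closed subscheme of codimension $e\geq1$. This immersion is regular, because $P$ is regular. The relative dimension of $P$ is $e+j$. Choose a line bundle $L$ such that $I_Y\otimes L$ and $I_B\otimes L$ are globally generated, and their sections embed $P-Y$ and $P-B$.

\emph{Step 1.} Let $b:\tilde P\to P$ be the blow-up of $Y$ and $E$ the exceptional divisor. Then $\tilde P$ is a local complete intersection, $E\to Y$ is a $\Pro^{e-1}$-bundle, and the sections of $I_Y\otimes L$ generate $b^*L(-E)$. Take general sections $f_1,\dots,f_e$ of $I_Y\otimes L$. Let $Y'\subset\tilde P$ be the zero scheme of the corresponding sections of $b^*L(-E)$. Since $\tilde P$ is Cohen--Macaulay, $Y'$ is an lci $j$-cycle.

The scheme $Y'\cap E$ has relative dimension at most $j-1$. So it contains no component of $Y'$, and it misses the fibres over the generic points of $Y$. The latter means that the $f_i$ generate $I_Y$ at these points. Thus
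\begin{equation}\label{Link}
[V(f_1,\dots,f_e)]=[Y]+[Y'].
\end{equation}
For $C=A$ and for $C=P$, the fibre $(b^{-1}C)_s$ has dimension at most $\max\{\dim C_s,\ \dim(Y\cap C)_s+e-1\}$. Therefore
\begin{equation}\label{Drop}
\dim(Y'\cap b^{-1}C)_s\leq\max\{\dim C_s-e,\ \dim(Y\cap C)_s-1\},
\end{equation}
where negative dimension means emptiness.

By generality, every subset of the $f_i$ meets $P$, $B$ and the $B_s$ in the expected codimension. Since $\dim B_s<e$, the scheme $V(f_1,\dots,f_e)$ misses $B$, and so does $Y'$. If $\cd B>j+1$, then any $e-1$ of the $f_i$ already have no common zero on $B$.

\emph{Step 2.} Choose general $g_i\in f_i+H^0(P,I_B\otimes L)$ and put
$$Z_i=V(g_1,\dots,g_i,f_{i+1},\dots,f_e),\qquad W_i=V(g_1,\dots,g_{i-1},f_{i+1},\dots,f_e).$$
These schemes have pure codimension $e$ and $e-1$. Off $B$ this holds by generality. On $B$ we have $g_i=f_i$, so by Step 1 the intersections with $B$ are too small to contain a component. For the same reason all $Z_i$ miss $B$. The functions $h_i=f_i/g_i$ on $W_i$ satisfy (b) and (c), and $\dv(h_i)=[Z_{i-1}]-[Z_i]$. So \eqref{Link} becomes
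$$[Y]=[Z_e]-[Y']+\sum_i\dv(h_i).$$
The scheme $Z_e$ misses $A$, because $\dim A_s<e$. If $j=0$, its closed fibres are transversal intersections, so it is finite \'etale over $R$.

\emph{Step 3.} Repeat the construction with $Y'$ in place of $Y$. By \eqref{Drop} with $C=A$, after finitely many rounds the remaining cycle misses $A$. Suppose that $j=0$. By \eqref{Drop} with $C=P$, we also reach a cycle $Y$ with finite closed fibres. Then $\dim E_s\leq e-1$, so the next $Y'$ misses $E$. It is cut out in $P-Y$ by equations which are transversal on the closed fibres. Hence it is finite \'etale.
\end{proof}

\section{Norms}\label{Norms}
From here to the end of Section \ref{Second} we keep the hypotheses of Theorem \ref{Gersten}. Choose a smooth irreducible affine $k$-variety $S$ with semi-local ring $R$, over which $X$ extends to a smooth projective scheme, again denoted by $X$. Multiplying the components of $X$ by projective spaces does not change the norm groups. So we assume that $X\to S$ has constant relative dimension.

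Let $V$ be a smooth irreducible affine $k$-variety and let $W\to V$ be finite \'etale. Let $H(W/V)$ be the Weil restriction of $W\times_kX$ along $W\times_kS\to V\times_kS$. It is a smooth $S$-scheme. For an $S$-scheme $U$, a point of $H(W/V)(U)$ is a $k$-morphism $U\to V$ together with an $S$-morphism $U\times_VW\to X$.

\begin{lem}\label{Compact}
Let $\bar V$ be a projective compactification of $V$. Then $H(W/V)$ is the complement of a relative strict normal crossing divisor in a smooth projective $S$-scheme $\bar H$, such that the projection to $V$ extends to a morphism $\bar H\to\bar V$.
\end{lem}

\begin{proof}
Let $m$ be the degree of $W\to V$ and let $\tilde V\to V$ be the associated torsor under the symmetric group $\Sigma_m$. Let $\tilde V^c$ be the normalization of $\bar V$ in $\tilde V$. Write $X^m$ for the fibre power over $S$ and put
$$H'=(\tilde V^c\times_kX^m)/\Sigma_m.$$
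This is a normal projective $S$-scheme with a morphism to $\bar V$. The pre-image of $V$ is $H(W/V)$. Apply functorial resolution of singularities to the $k$-scheme $H'$, and then functorial principalization to the pre-image of $\bar V-V$. Both procedures commute with smooth morphisms and with extension of the ground field \cite[Theorems 3.35 and 3.36]{Ko}. We obtain a projective morphism $\bar H\to H'$ which is an isomorphism over $H(W/V)$. The scheme $\bar H$ is $k$-smooth and its boundary is a strict normal crossing divisor.

It remains to show that $\bar H$ and the strata of its boundary are smooth over $S$. We may assume that $k$ is algebraically closed. Take a closed point $z=(v,x_1,\dots,x_m)$ of $\tilde V^c\times X^m$, with stabilizer $G\subset\Sigma_m$. Since $X$ is smooth and projective over $S$, there are an open $X_1\subset X$ containing all the $x_i$ and an \'etale $S$-morphism $X_1\to\Aff^r_S$. The induced morphism
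$$\tilde V^c\times X_1^m\to\tilde V^c\times\Aff^{rm}\times S$$
is \'etale and $G$-equivariant, and $G$ fixes $z$. Comparing invariants in the completed local rings, we see that both morphisms
$$H'\longleftarrow(\tilde V^c\times X_1^m)/G\longrightarrow T\times S,
\qquad T=(\tilde V^c\times\Aff^{rm})/G,$$
are \'etale at the image of $z$. They are morphisms over $\bar V$ and over $S$. Let $\tilde T\to T$ be the result of the same two procedures applied to $T$. By functoriality, $\bar H$ and $\tilde T\times S$, together with their boundaries, become isomorphic over a common \'etale neighborhood of the image of $z$. This proves the lemma.
\end{proof}

\section{Proof of the first assertion of Theorem \ref{Gersten}}\label{First}
By \cite[Theorem 6.1]{Ro} the Gersten complex of $M$ over $R$ is a resolution of $M_n(R)\subset M_n(K)$. Let $a\in M_n(R)\cap N_XM_n(K)$. We must show that $a\in N_XM_n(R)$.

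After shrinking $S$ we have $a\in M_n(S)$. There are a dense affine open $V\subset S$, a finite \'etale $W\to V$, an $S$-morphism $W\to X$ and $b\in M_n(W)$ with $\tr_{W/V}(b)=a|_V$. Let $\bar V$ be a projective compactification of $S$. Put $H=H(W/V)_R$ and $P=\bar H_R$, with $\bar H$ as in Lemma \ref{Compact}, and let $\rho:P\to\bar V$ be the projection. Put
$$A=P-H,\qquad B=\rho^{-1}(\bar V-S).$$
Then $B\subset A$ and $\cd A>0$. The class $\alpha=\rho^*a$ is unramified on $P-B$.

The generic point of $V$ and the morphism $W\to X$ define a point $y\in H(K)$ with $\alpha(y)=a$. Its closure in $P$ lies over the graph of $\Spec R\to S$, which is closed in $\bar V\times\Spec R$. So this closure misses $B$. A resolution of its singularities is an lci $0$-cycle. Apply Proposition \ref{Move} to it and restrict to the generic fibre. We get finite \'etale $R$-algebras $R_i$ and points $y_i\in H(R_i)$ such that
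\begin{equation}\label{Generic}
[y]=\sum\pm[y_{i,K}]+\sum\pm\,\psi_{l*}\dv(h_l)\quad\text{on }P_K.
\end{equation}

For a zero-cycle $z=\sum n_x[x]$ on $(P-B)_K$ set $\langle z,\alpha\rangle=\sum n_x\tr_{k(x)/K}\alpha(x)$. The last sum in \eqref{Generic} pairs to zero with $\alpha$. Indeed, let $C$ be the normalization of a component of $W_{l,K}$, and consider the element $\{h_l\}\cdot\alpha\in M_{n+1}(K(C))$. At a point $c$ which is not over $B$, its residue is $v_c(h_l)\alpha(c)$. At a point over $B$ its residue is zero, since $h_l(c)=1$. The transfers of all the residues add up to zero, by reciprocity for the projective curve $C$ \cite[Proposition 2.2]{Ro}.

It follows that $a=\sum\pm\tr_{R_i/R}\alpha(y_i)$ in $M_n(K)$, hence in $M_n(R)$. Put $\Spec R_i'=\Spec R_i\times_VW$. By the definition of $H$ we have $X(R_i')\neq\emptyset$. By base change, $\alpha(y_i)$ is the transfer of the pull-back of $b$ to $R_i'$. Thus $a\in N_XM_n(R)$. \qed

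\section{A vanishing theorem}\label{Vanishing}
We use motivic cohomology with supports of essentially smooth $k$-schemes. The effacement argument in the next proof follows the idea of Schreieder's moving lemma \cite{Sc}.

\begin{prop}\label{Vanish}
Let $Y$ be a smooth projective $R$-scheme of relative dimension $n$. Then $H^m(Y,\ZZ(w))=0$ for $m>w+n$.
\end{prop}

\begin{proof}
We may assume that $Y$ is connected. A given class extends to a smooth irreducible quasi-projective $k$-variety $\mathcal Y$, projective over a neighborhood of $\Spec R$ in $S$, with $\mathcal Y_R=Y$. Let $D=\dim\mathcal Y$. For a field $F$ the group $H^{m-2p}(F,\ZZ(w-p))$ vanishes when $p<m-w$. So, by the coniveau spectral sequence, our class comes from an element $\alpha\in H^m_Z(\mathcal Y,\ZZ(w))$, where $Z\subset\mathcal Y$ is closed of codimension $>n$.

Let $\bar{\mathcal Y}$ be a smooth projective compactification of $\mathcal Y$ and let $\bar Z$ be the closure of $Z$. Put
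$$P=\bar{\mathcal Y}\times_kY,\qquad A=\bar Z\times_kY,\qquad B=(\bar Z-Z)\times_kY.$$
Then $P$ is smooth and projective over $R$, with $\cd A>n$ and $\cd B>n+1$. The graph $\Delta$ of $Y\to\mathcal Y$ is an lci $n$-cycle which misses $B$. By Proposition \ref{Move} there are a closed $\Omega\subset P$, containing $\Delta$ and disjoint from $B$, and a cycle $\Gamma$ on $\Omega$, disjoint from $A$, such that $\Delta$ and $\Gamma$ are rationally equivalent on $\Omega$.

Put $P^\circ=\mathcal Y\times_kY$ and $\Omega^\circ=\Omega\cap P^\circ$. The cycles $\Delta$ and $\Gamma$ define the same class $\gamma\in H^{2D}_{\Omega^\circ}(P^\circ,\ZZ(D))$. The product $\gamma\cup\mathrm{pr}_1^*\alpha$ has support in $\Omega\cap(Z\times Y)$. This set equals $\Omega\cap A$, so it is closed in $P$. By excision the product is a class on $P$, and we can push it forward to $H^m(Y,\ZZ(w))$. Computed with $\Delta$, the result is the given class. Computed with $\Gamma$, it is zero, because $\Gamma$ misses $A$.
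\end{proof}

\section{Purity}\label{Purity}
We work in the stable motivic homotopy $\infty$-category $\SH$. Its unit is $\one$, and $\HZ$ is the motivic cohomology spectrum. We write $\bE\{r\}=\bE\wedge\Gm^{\wedge r}$. The following facts will be used.
\begin{itemize}
\item[(i)] Let $p:Y\to S$ be smooth and projective of relative dimension $n$. Then Thom spectra of vector bundles on $Y$ are dualizable in $\SH(S)$, and $\Sigma^\infty Y_+\wedge\HZ\simeq p_*p^*\HZ\{n\}[n]$ \cite[\S2.4]{CD}. The category $\SH(k)$ is generated by dualizable objects \cite{Ri}.
\item[(ii)] Over a field $F$ of characteristic zero, cycle modules are the same as objects of the heart of the homotopy $t$-structure on which the Hopf map $\eta$ acts trivially. A cycle module corresponds to the Eilenberg--MacLane spectrum of its sheaves of unramified elements. The coniveau spectral sequence of that spectrum gives Rost's complex \cite{D1,D2}. The spectrum $\HZ$ is connective, with $\pi_0\HZ=K^{MW}_*/\eta$ \cite{Mo}.
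\end{itemize}

\begin{defn}
An object $\bE\in\SH(S)$ is \emph{lisse} if it lies in the localizing subcategory generated by the dualizable objects. It is \emph{good} if it is lisse and
$$[\one,\bE\wedge\HZ\{r\}[i]]_R=0\quad\text{for all }r\in\ZZ\text{ and all }i>0.$$
\end{defn}

Here the subscript means that morphisms are taken after pull-back to $\Spec R$. Lisse objects are closed under smash products, and objects pulled back from $k$ are lisse. The unit is compact, and connective spectra are closed under colimits. So good objects are closed under colimits, extensions and the twists $\{r\}$.

Let $i:Z\to U$ be a closed immersion of smooth $k$-varieties, with $U$ open in $S$ and with normal bundle trivialized of rank $p$. The natural morphism $i^*\bE\wedge i^!\one\to i^!\bE$ is an equivalence for dualizable $\bE$. Both sides preserve colimits, so it is an equivalence for lisse $\bE$. By homotopy purity, $i^!\one=\one\{-p\}[-p]$. Hence for lisse $\bE$ the coniveau spectral sequence of $\Spec R$ takes the form
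\begin{equation}\label{Coniveau}
E_1^{p,q}(\bE)=\bigoplus_{\mathrm{ht}\,\mathfrak p=p}[\one,\bE\{n-p\}[q]]_{k(\mathfrak p)}
\ \Longrightarrow\ [\one,\bE\{n\}[p+q]]_R.
\end{equation}
It is natural in $\bE$.

\begin{lem}\label{GoodH}
The spectra $\Sigma^\infty H(W/V)_+$ are good.
\end{lem}

\begin{proof}
By Lemma \ref{Compact} it suffices to treat $Y-(D_1\cup\dots\cup D_t)$, where $Y$ is smooth and projective over $S$ and $\bigcup D_j$ is a relative strict normal crossing divisor. We show by induction on $t$ that for a vector bundle of rank $e$ on $Y$, the Thom spectrum of its restriction, shifted by $[-e]$, is good. After smashing with $\HZ$, the bundle and this shift contribute only the twist $\{e\}$.

Let $t=0$. We may assume that $Y$ has constant relative dimension $n$. By (i), the Thom spectrum is dualizable, and
$$[\one,\Sigma^\infty Y_+\wedge\HZ\{r\}[i]]_R=H^{2n+r+i}(Y_R,\ZZ(n+r)).$$
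This group vanishes for $i>0$ by Proposition \ref{Vanish}.

For the inductive step put $Y^\circ=Y-(D_1\cup\dots\cup D_{t-1})$ and $D^\circ=D_t\cap Y^\circ$. Let $\nu$ be the normal bundle of $D_t$. Homotopy purity gives a triangle
$$\mathrm{Th}(\nu|_{D^\circ})[-1]\to\Sigma^\infty(Y^\circ-D^\circ)_+\to\Sigma^\infty Y^\circ_+,$$
and a similar one twisted by any vector bundle on $Y$. The outer terms are good by induction.
\end{proof}

We now assemble the norm groups into a spectrum. Let $T$ be either $S$ or the spectrum of a residue field of $S$. Let $\cN_{n,T}$ be the Nisnevich sheaf on smooth $T$-schemes associated with $U\mapsto N_XM_n(U)$. By the projection formula, multiplication by units gives maps $\Gm\wedge\cN_{n,T}\to\cN_{n+1,T}$. Let $H\cN_{n,T}$ be the Eilenberg--MacLane $S^1$-spectrum of this sheaf, and put
$$\bN_T=\operatorname{colim}_n\ (\Sigma^\infty_{\Gm}H\cN_{n,T})\{-n\}\in\SH(T).$$
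Write $\bN=\bN_S$. For $X=S$ the construction gives the spectrum $\bM$ of the cycle module $M$, and there is a natural morphism $\bN\to\bM$. The next proposition is the main step.

\begin{prop}\label{Key}
The spectrum $\bN$ is good. For each point $T=\Spec k(x)$ of $S$, the natural morphism from the pull-back of $\bN$ to $\bN_T$ is an equivalence.
\end{prop}

\begin{proof}
We first resolve $\cN_{n,T}$ as a sheaf of \emph{sets}. Regard $M_n$ as a presheaf of sets on smooth connected affine $k$-varieties. Let $V_0$ be the coproduct of the presheaves represented by $V$, taken over all triples $(V,W,b)$ with $W\to V$ finite \'etale and $b\in M_n(W)$. The elements $\tr_{W/V}(b)$ define a surjection $V_0\to M_n$.

Cover the matching objects successively by coproducts of representable presheaves. This extends $V_0$ to a simplicial presheaf $V_\bullet\to M_n$ such that each $V_q$ is a coproduct of representables and each map $V_\bullet(U)\to M_n(U)$ is a trivial Kan fibration. The last property passes to filtered colimits, so it also holds for connected affine essentially smooth $U$. Note that $V_\bullet$ depends neither on $S$ nor on $X$.

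Let $H_0$ be the coproduct of the schemes $H(W/V)$ over the same triples. On $S$-schemes put
$$H_q=V_q\times_{V_0^{q+1}}H_0^{q+1},$$
where $V_q\to V_0^{q+1}$ is given by the vertices. This is a simplicial presheaf. For a summand $V$ of $V_q$, the vertices give finite \'etale covers $W_0,\dots,W_q$ of $V$ by pull-back. The part of $H_q$ over $V$ is $H(W_0\sqcup\dots\sqcup W_q/V)$. So each $H_q$ is a coproduct of schemes of the kind treated in Lemma \ref{GoodH}.

Let $U$ be a connected affine smooth $T$-scheme. By construction the image of $H_0(U)$ in $M_n(U)$ is exactly $N_XM_n(U)$. For $q\geq1$ the boundary of a $q$-simplex contains all of its vertices. So $H_\bullet(U)$ inherits the lifting property in dimension $q$ from $V_\bullet(U)$. Hence $H_\bullet(U)\to N_XM_n(U)$ is a trivial Kan fibration, and therefore
$$\cN_{n,T}\simeq\operatorname{hocolim}\ (H_\bullet\times_ST)$$
as Nisnevich sheaves of spaces, compatibly with base change from $S$ to $T$. It follows that $\Sigma^\infty(\cN_{n,S})_+$ is good, and that its pull-back to $T$ is $\Sigma^\infty(\cN_{n,T})_+$.

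The same holds for every finite power $\cN_{n,S}^j$. Indeed, this power is the norm subsheaf for the cycle module $M^j$, as one sees by taking disjoint unions of covers.

To pass to Eilenberg--MacLane spectra we use the Breen--Deligne resolution \cite[Theorem 4.5]{Sch}. It is a resolution of an abelian group $A$, functorial in $A$, whose terms are finite sums of the free abelian groups $\ZZ[A^j]$. So $H\cN_{n,T}$ has a natural exhaustive filtration whose layers are finite sums of spectra
$$\Sigma^\infty_{S^1}(\cN_{n,T}^j)_+\wedge H\ZZ_{\mathrm{top}}[q],\qquad q\geq0.$$
The topological spectrum $H\ZZ_{\mathrm{top}}$ has cells only in non-negative dimensions. Thus $\Sigma^\infty_{\Gm}H\cN_{n,S}$ is good, and its formation commutes with pull-back to $T$. Both properties survive twisting and the colimit over $n$.
\end{proof}

\section{Proof of Theorem \ref{Gersten}}\label{Second}
It remains to prove the exactness of \eqref{Long}. Let $F$ be a residue field of $S$. For finitely generated fields $E$ over $F$, the groups $N_XM_*(E)$ form a cycle submodule of the restriction of $M$ to $F$. Stability under restriction, transfer and multiplication by symbols follows from the axioms of a cycle premodule. Stability under residues follows from the compatibility of residues with transfers, together with the properness of $X$.

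The first assertion of the theorem applies to the local rings of smooth $F$-varieties. It shows that $\cN_{n,F}$ is precisely the sheaf of unramified elements of this cycle submodule. By (ii) and Proposition \ref{Key}, the pull-back $\bN_F$ of $\bN$ is therefore the object of the heart which corresponds to $N_XM$.

Consequently the spectral sequence \eqref{Coniveau} for $\bN$ is concentrated on the line $q=0$, and
$$E_1^{p,0}(\bN)=\bigoplus_{\mathrm{ht}\,\mathfrak p=p}N_XM_{n-p}(k(\mathfrak p)).$$
The morphism $\bN\to\bM$ identifies this line with a subcomplex $C^*(N)$ of the Gersten complex $C^*(M)$. Hence
$$H^p(C^*(N))=[\one,\bN\{n\}[p]]_R.$$

Now consider the unit morphism $\bN\to\bN\wedge\HZ$. Its target is lisse. By (ii), the spectrum $\bN_F\wedge\HZ$ is connective and its $\pi_0$ is $\pi_0(\bN_F)/\eta=\pi_0(\bN_F)$. So $E_1^{p,q}(\bN\wedge\HZ)=0$ for $q>0$, and the unit induces an isomorphism on the line $q=0$. Thus there is an edge homomorphism, and the composition
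$$H^p(C^*(N))=[\one,\bN\{n\}[p]]_R\to[\one,\bN\wedge\HZ\{n\}[p]]_R\to E_2^{p,0}(\bN\wedge\HZ)$$
is an isomorphism. For $p>0$ the middle group is zero, since $\bN$ is good. Therefore $H^p(C^*(N))=0$ for $p>0$.

By Section \ref{First} we have $H^0(C^*(N))=N_XM_n(R)$. The complex $C^*(M)$ is a resolution of $M_n(R)$. Hence $C^*(M)/C^*(N)$ is a resolution of $\cF_n(R)$, which is the assertion. \qed

\section{Proof of Theorem \ref{Tori}}\label{ProofTori}
By Popescu's theorems \cite{Po1,Po2}, each ring allowed in Theorem \ref{Tori} is a filtered colimit of regular rings essentially of finite type over $\ZZ$. We prove the theorem for all regular semi-local domains with this property. For $\bT=\Gm$ we write $N_X(A)$ instead of $N_X\bT(A)$.

We start with a reduction. Let $R(t)$ be the localization of $R[t]$ at the polynomials which are non-zero modulo every maximal ideal of $R$. It suffices to prove exactness at the first two terms for $R(t)$. Indeed, the resulting relations over $R(t)$ and $K(t)$ are defined over $R[t,1/g]$ and $K[t,1/h]$, where $g$ is such a polynomial and $h\neq0$. Choose a monic $f\in R[t]$ of large degree prime to $\ell$, separable and coprime to $g$ modulo each maximal ideal, and coprime to $h$ over $K$. (At the finite residue fields take $f$ irreducible.) Specialize the relations to the finite \'etale algebra $R[t]/(f)$ and take norms. This gives the required relations over $R$ and $K$, raised to the power $\deg f$.

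So we replace $R$ by $R(t)$. Write $R=\operatorname{colim}R_\alpha$ with $t\in R_\alpha$, and invert in $R_\alpha$ all elements which become units in $R$. We arrive at the following situation.
\begin{itemize}
\item[$(*)$] $R$ is a filtered colimit of regular semi-local domains $R_\alpha$, essentially of finite type over $\ZZ[1/\ell]$ and with infinite residue fields. The maps $R_\alpha\to R$ send non-units to non-units.
\end{itemize}
Connected finite \'etale $R$-algebras satisfy $(*)$ too. Let $K_\alpha$ be the fraction field of $R_\alpha$, and let $B_\alpha$ be the localization of $R_\alpha$ at the kernel of $R_\alpha\to R$. Then $K=\operatorname{colim}B_\alpha$. These rings are used in the same way as in \cite{Pa}.

We need Gabber's theorem \cite[Theorems 2.1 and 2.4]{IT}: an integral separated scheme of finite type over $\ZZ[1/\ell]$ has a projective alteration of degree prime to $\ell$ with regular source. For quadrics and $\ell=2$, the argument of the next lemma is that of \cite{Tu}.

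\begin{lem}\label{Index}
Assume $(*)$. Let $P$ be a smooth projective $R$-scheme and let $U\subset P$ be a fibrewise dense open subscheme. If $P_K$ has a zero-cycle of degree prime to $\ell$, then $U$ has a point over a finite \'etale $R$-algebra of degree prime to $\ell$.
\end{lem}

\begin{proof}
The pair $(P,U)$ descends to some $R_\alpha$. A closed point of $P_K$ of degree prime to $\ell$ descends to a point over a finite free $B_\alpha$-algebra of the same rank. So the hypothesis holds over $K_\alpha$, and we may assume that $R=R_\alpha$. An alteration of the closure of the point is then an lci $0$-cycle of generic degree prime to $\ell$. Apply Proposition \ref{Move} with $A=P-U$ and $B=\emptyset$. One of the finite \'etale schemes $Y_i$ must have degree prime to $\ell$.
\end{proof}

\begin{lem}\label{Quotient}
Let a finite $\ell$-group $G$ act on a smooth projective $R$-scheme $Y$, freely on a fibrewise dense open $Y^\circ$. Then some fibrewise dense open subscheme of $Y^\circ/G$ is isomorphic to a fibrewise dense open subscheme of a smooth projective $R$-scheme.
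\end{lem}

\begin{proof}
Let $C\subset G$ be a central subgroup of order $\ell$. The stack $[Y/C]$ is smooth over $R$, with finite diagonalizable geometric stabilizers. By Bergh's theorem \cite[Theorem 1.2]{Be}, a functorial sequence of blow-ups and root constructions along $R$-smooth centres makes its coarse space smooth over $R$. This coarse space is projective over $Y/C$ and isomorphic to it over a fibrewise dense open subscheme. By functoriality $G/C$ acts on it. We conclude by induction on the order of $G$.
\end{proof}

\emph{Injectivity.} Let $a\in\bT(R)$ and suppose that $a=N_{L/K}(u)$, where $L$ is an \'etale $K$-algebra of degree $m$, $X(L)\neq\emptyset$ and $u\in\bT(L)$. Let $\bT_a\subset\bT^m$ be the fibre over $a$ of the multiplication map. It is a torsor under the torus $\bT_1$.

Since $R$ is normal, $\bT$ splits over a finite Galois cover, with group $\Gamma$ say. By \cite{CHS}, the cocharacter lattice of $\bT_1$ has a smooth projective fan invariant under $\Gamma\times\Sigma_m$. By descent, this fan gives a $\Sigma_m$-equivariant smooth projective compactification $\bar\bT_a$ of $\bT_a$. Put
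$$Y=X^m\times(\Pro^1)^m\times\bar\bT_a.$$
Let $Y^\circ$ be the open subscheme where the last coordinate lies in $\bT_a$ and the points of $\Pro^1$ are pairwise distinct. The group $\Sigma_m$ acts freely on $Y^\circ$.

A point of $X(L)$, a generator of $L$ and the element $u$ define a $K$-point of $Y^\circ/\Sigma_m$. Let $G$ be an $\ell$-Sylow subgroup of $\Sigma_m$. Then the smooth variety $Y^\circ_K/G$ has a closed point of degree prime to $\ell$. By the Lang--Nishimura lemma, so has the generic fibre of the projective model given by Lemma \ref{Quotient}.

By Lemma \ref{Index}, the scheme $Y^\circ/G$ has a point over a finite \'etale $R$-algebra $R'$ of degree $e$ prime to $\ell$. Hence so has $Y^\circ/\Sigma_m$. Such a point gives a finite \'etale $R'$-algebra $R''$, a point of $X(R'')$, and an element of $\bT(R'')$ whose norm to $R'$ is $a$. Thus $a^e\in N_X\bT(R)$. This proves injectivity for all rings satisfying $(*)$.

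\begin{lem}\label{Divisor}
Assume $(*)$. Let $\pi\in R$ be a prime element, and suppose that $X$ has a point over an extension of degree $m$ of $k(\pi R)$. Then $\pi^{em}\in R^\times\cdot N_X(K)$ for some $e$ prime to $\ell$.
\end{lem}

\begin{proof}
Suppose first that $R=R_\alpha$. We may assume that the extension is the residue field of a point of $X$. The closure of that point has relative dimension $-1$. Take an alteration of it with regular source and of degree $e$ prime to $\ell$. Apply Proposition \ref{Move} with $j=-1$, $A=P=X$ and $B=\emptyset$. The $Y_i$ are empty. Push the resulting equality forward to $\Spec R$. We find that $em\cdot\dv(\pi)$ is the divisor of a product of norms $N_{L/K}(h)$, where each $L/K$ is a finite field extension with $X(L)\neq\emptyset$.

If $L/K$ is inseparable, let $L_s$ be its maximal separable subextension. The degree $[L:L_s]$ is prime to $\ell$. Lemma \ref{Index}, applied over the field $L_s$, gives an \'etale $L_s$-algebra $L'$ of degree $e'$ prime to $\ell$ with $X(L')\neq\emptyset$. Then $N_{L/K}(h)^{e'}=N_{L'/K}(N_{L/L_s}h)$ lies in $N_X(K)$. This proves the lemma for $R_\alpha$.

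In general, choose $\alpha$ such that $\pi$ and $X$ are defined over $R_\alpha$. The element $\pi$ is irreducible in $R_\alpha$ by $(*)$, hence prime. Let $\mathfrak p_\alpha$ be the pre-image of $\pi R$. The field $k(\pi R)$ is the colimit of the domains $(R_\alpha)_{\mathfrak p_\alpha}/(\pi)$. So for large $\alpha$ our point descends to a finite free algebra of rank $m$ over such a domain. Thus $X$ has a zero-cycle of degree $m$ over $k(\pi R_\alpha)$.

By the first case, $u\pi^{em}\in N_X(K_\alpha)$ for some $u\in R_\alpha^\times$ and some $e$ prime to $\ell$. This element is a unit of $B_\alpha$. By injectivity for $B_\alpha$, a power of it with exponent prime to $\ell$ lies in $N_X(B_\alpha)$. Now apply the map $B_\alpha\to K$.
\end{proof}

\emph{Exactness in the middle and on the right.} Let $\Lambda$ be the scheme of cocharacters of $\bT$. It is a disjoint union of connected finite \'etale $R$-schemes. For a prime $\mathfrak p$ of height one, valuations of characters define a map $\partial_{\mathfrak p}:\bT(K)\to\Lambda(k(\mathfrak p))$ with kernel $\bT(R_{\mathfrak p})$. The intersection of these kernels is $\bT(R)$. For a finite separable extension $L/K$ one has
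\begin{equation}\label{Residue}
\partial_{\mathfrak p}\circ N_{L/K}=\sum_{w\mid\mathfrak p}\tr_{k(w)/k(\mathfrak p)}\circ\,\partial_w.
\end{equation}

Let $\kappa/k(\mathfrak p)$ be a finite extension and let $\lambda\in\Lambda(\kappa)$. The point $\lambda$ lies over a prime $\mathfrak p_1=(\pi_1)$ of a component $\Spec R_1$ of $\Lambda$. Let $K_1$ be the fraction field of $R_1$, let $\lambda_1$ be the universal cocharacter over $R_1$, and put $m=[\kappa:k(\mathfrak p_1)]$. By \eqref{Residue}, the element
$$t_\lambda=N_{K_1/K}\,\lambda_1(\pi_1^m)\in\bT(K)$$
has residue $\tr_{\kappa/k(\mathfrak p)}\lambda$ at $\mathfrak p$, and residue zero at every other prime of height one. Taking $\kappa=k(\mathfrak p)$, we see that $\bT(K)\to\bigoplus_{\mathfrak p}\bT(K)/\bT(R_{\mathfrak p})$ is onto. Hence the last map of \eqref{Short} is onto.

Suppose in addition that $X(\kappa)\neq\emptyset$. Then Lemma \ref{Divisor}, applied to $R_1$, shows that a power of $t_\lambda$ with exponent prime to $\ell$ lies in $\bT(R)\cdot N_X\bT(K)$.

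Finally, let $a\in\bT(K)$ lie in $\bT(R_{\mathfrak p})\cdot N_X\bT(K)$ for every $\mathfrak p$. By \eqref{Residue} and the properness of $X$, each $\partial_{\mathfrak p}(a)$ is a sum of traces $\tr_{\kappa/k(\mathfrak p)}\lambda$ with $X(\kappa)\neq\emptyset$. Only finitely many $\partial_{\mathfrak p}(a)$ are non-zero. Dividing $a$ by the corresponding elements $t_\lambda$, we obtain an element of $\bT(R)$. Therefore $a^e\in\bT(R)\cdot N_X\bT(K)$ for some $e$ prime to $\ell$. This is exactness at the middle term, and the proof is complete. \qed

\begin{thebibliography}{CHS}
\bibitem[Be]{Be} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017), 1257--1315.
\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Formes quadratiques sur les anneaux semi-locaux r\'eguliers}, M\'em. Soc. Math. France 59 (1979), 13--31.
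\bibitem[CHS]{CHS} J.-L. Colliot-Th\'el\`ene, D. Harari, A. Skorobogatov, \emph{Compactification \'equivariante d'un tore (d'apr\`es Brylinski et K\"unnemann)}, Expo. Math. 23 (2005), 161--170.
\bibitem[CTO]{CTO} J.-L. Colliot-Th\'el\`ene, M. Ojanguren, \emph{Espaces principaux homog\`enes localement triviaux}, Publ. Math. IH\'ES 75 (1992), 97--122.
\bibitem[D1]{D1} F. D\'eglise, \emph{Modules homotopiques}, Doc. Math. 16 (2011), 411--455.
\bibitem[D2]{D2} F. D\'eglise, \emph{Orientable homotopy modules}, Amer. J. Math. 135 (2013), 519--560.
\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[IT]{IT} L. Illusie, M. Temkin, \emph{Gabber's modification theorem (log smooth case)}, Ast\'erisque 363--364 (2014), Exp. X, 167--212.
\bibitem[KK]{KK} K. Kato, T. Kuzumaki, \emph{The dimension of fields and algebraic $K$-theory}, J. Number Theory 24 (1986), 229--244.
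\bibitem[Ko]{Ko} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, Princeton, 2007.
\bibitem[Mo]{Mo} F. Morel, \emph{An introduction to $\mathbb A^1$-homotopy theory}, ICTP Lect. Notes XV (2004), 357--441.
\bibitem[Pa]{Pa} I. Panin, \emph{A short exact sequence}, arXiv preprint, January 2021.
\bibitem[PP]{PP} I. Panin, K. Pimenov, \emph{A variant of the Levine--Morel moving lemma}, J. Math. Sci. (N.Y.) 219 (2016), 595--597.
\bibitem[PS]{PS} I. Panin, A. Suslin, \emph{On a conjecture of Grothendieck concerning Azumaya algebras}, St. Petersburg Math. J. 9 (1998), 851--858.
\bibitem[Po1]{Po1} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. 104 (1986), 85--115.
\bibitem[Po2]{Po2} D. Popescu, \emph{On a question of Swan}, with an appendix by K. \v Cesnavi\v cius, Algebraic Geometry 6 (2019), 716--729.
\bibitem[Ri]{Ri} J. Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005), 431--436.
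\bibitem[Ro]{Ro} M. Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.
\bibitem[Sch]{Sch} P. Scholze, \emph{Lectures on condensed mathematics}, Bonn, 2019.
\bibitem[Sc]{Sc} S. Schreieder, \emph{A moving lemma for cohomology with support}, \'Epijournal G\'eom. Alg\'ebrique, special volume in honour of C. Voisin (2024).
\bibitem[Tu]{Tu} A. Tursunbaev, \emph{The Colliot-Th\'el\`ene conjecture on the isotropy of quadratic forms}, arXiv:2612.04284.
\end{thebibliography}

\end{document}
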